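# A one-point proof that SLE has a natural parametrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawler and Sheffield constructed the natural parametrization of SLE$_\kappa$ for $\kappa<4(7-\sqrt{33})$. We give a short, self-contained proof of their theorem, including its second moment bound, for every $\kappa<8$. The proof uses no correlation estimate. The Cauchy–Schwarz inequality and the area formula reduce the second moment of a single time step to Itô's formula for one point. Martingale orthogonality then controls the sum of the steps.

## 1. Introduction

### 1.1 The theorem

Fix $0<\kappa<8$ and put
$$a=\frac2\kappa,\qquad d=1+\frac\kappa8\in(1,2),\qquad b=\frac8\kappa+\frac\kappa8-2=4a(2-d)^2>0 .$$
Let $B$ be a standard Brownian motion with augmented filtration $(\mathcal F_t)$. The centred Loewner flow $Z_t=g_t+B_t$ of chordal SLE$_\kappa$ in the upper half-plane $\mathbb H$ solves
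$$Z_t(z)=z+B_t+\int_0^t\frac{a\,ds}{Z_s(z)},\qquad t<T_z, \tag{1}$$
where $T_z$ is the lifetime of the solution. Let $H_t=\{z\in\mathbb H:T_z>t\}$. Then $Z_t$ maps $H_t$ conformally onto $\mathbb H$, and we write $\hat f_t$ for its inverse.

Following [LS], define
$$G(z)=|z|^{d-2}(\sin\arg z)^b,\qquad M_t(z)=|Z_t'(z)|^{2-d}\,G(Z_t(z))\,1\{t<T_z\},$$
and define $\phi$ by $\mathbf E M_1(z)=G(z)(1-\phi(z))$. Let $D_m=\{x+iy:|x|<m,\ 1/m<y<m\}$, and let $\mathcal D$ be the class of domains contained in some $D_m$. For $D\in\mathcal D$, with $dA$ denoting area, put
$$\Psi_t(D)=\int_D M_t\,dA,$$
$$\Theta_{t,n}(D)=\sum_{1\le j\le t2^n}\int_{\mathbb H}|\hat f_{(j-1)2^{-n}}'(w)|^d\,\phi(2^{n/2}w)\,G(w)\,1\{\hat f_{(j-1)2^{-n}}(w)\in D\}\,dA(w).$$

**Theorem.** *Let $0<\kappa<8$, $0<\alpha<(2-d)^3$ and $D\in\mathcal D$.*

**(a)** *There is $C<\infty$ such that, for all $n$ and all $0\le s<t$ in $2^{-n}\mathbb Z$,*
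$$\mathbf E\big[(\Theta_{t,n}(D)-\Theta_{s,n}(D))^2\big]\le C(t-s)^{1+\alpha}.$$

**(b)** *There is a unique adapted, continuous, nondecreasing process $\Theta_t(D)$ with $\Theta_0(D)=0$ such that $\Psi_t(D)+\Theta_t(D)$ is a martingale. For every $N<\infty$,*
$$\sup_{t\le N}|\Theta_{t,n}(D)-\Theta_t(D)|\to0\quad\text{almost surely and in }L^2 .$$
*The paths of $\Theta_t(D)$ are locally Hölder continuous of every order less than $\alpha/2$.*

**(c)** *The process is nontrivial: $\mathbf E\,\Theta_\infty(D)=\int_D G\,dA$.*

**(d)** *The process $\Theta_t=\lim_m\Theta_t(D_m)$ is finite and continuous, and $\mathbf E\,\Theta_t=c\,t^{d/2}$ with $0<c<\infty$.*

### 1.2 Previous results

Lawler and Sheffield call $\kappa$ *good* if the bound in (a) holds for times in $(0,1]$ with some $\alpha>0$. Their main theorem [LS, Theorem 3.1] has two parts. For good $\kappa$, the process $\Theta_t(D)$ exists and is almost surely the limit of $\Theta_{t,n}(D)$ for all $t$. And every $\kappa<4(7-\sqrt{33})$ is good. Their Theorem 3.2 is the finiteness and continuity in (d). They conjectured that every $\kappa<8$ is good. The theorem above contains all of these statements. The hard part of their proof estimates correlations between different summands of $\Theta_{t,n}(D)$ by means of the reverse Loewner flow.

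Lawler and Zhou [LZ] proved existence for all $\kappa<8$, with convergence in $L^1$. They use the two-point estimate of Beffara [Bf] and Lawler–Werness [LW], together with a new lower bound for the two-point Green's function. Lawler and Rezaei [LR1] obtained the almost sure limit and Hölder continuity for all $\kappa<8$ from a stronger moment bound. They use time-dependent two-point Green's functions and the Hölder continuity of the curve. In [LR2] they identified $\Theta$ with a multiple of Minkowski content, again using two-point estimates.

There are also constructions from the Gaussian free field, by Benoist [Be] for $\kappa<4$ and by Margarint and Schoug [MS] for $\kappa=4$. Recently Zhan [Z] proved exponential integrability of the natural length in a bounded set. He combines [LZ, LR2] with a tail bound for spatial integrals of stopped Green's functions, which he takes from a preprint of OpenAI.

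### 1.3 What is new

The contribution of this paper is the proof. It uses none of the results in Section 1.2. It needs no two-point Green's function, reverse flow, change of measure or distortion theorem, and it does not use the existence of the SLE curve. It rests on two observations.

1. For a time step $h$, a single summand of $\Theta_{t,n}(D)$ has second moment $O(h^{1+\alpha})$. After Cauchy–Schwarz, the derivative of the conformal map is absorbed as a Jacobian. What remains is the first moment of a one-point quantity (Section 3).
2. No estimate of correlations between summands is needed, because the errors made by halving the time steps are orthogonal (Section 4).

The argument in Section 4 is a special case of the one behind Lê's stochastic sewing lemma [Le], and we give it in full. The function $G$ and the local martingale $M$ come from Rohde and Schramm [RS], and the Itô computations in Section 2 are standard. Replacing the reverse flow by one-point estimates for the forward flow is in the spirit of Yuan [Y]. We have not tried to optimize $\alpha$.

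**Conventions.** Fix $\alpha$ as in the theorem, so that $\alpha<1$. Constants $C$ depend only on $\kappa$, $\alpha$ and an integer $m$ with $D\subset D_m$. We write $\|\cdot\|$ for the norm of $L^2(\mathbf P)$. We use three elementary properties of equation (1).

- *Lifetime.* If $T_z<\infty$, then $\inf_{t<T_z}|Z_t(z)|=0$.
- *Scaling.* For $r>0$, the flow $(t,z)\mapsto r^{-1}Z_{r^2t}(rz)$ has the same law as $Z$.
- *Markov property.* $Z_{t+h}=\tilde Z_h\circ Z_t$, where $\tilde Z$ is a copy of $Z$ independent of $\mathcal F_t$.

## 2. One point

Fix $z\in\mathbb H$. For $t<T_z$ write
$$Y_t=\operatorname{Im}Z_t,\qquad S_t=\frac{Y_t}{|Z_t|}=\sin\arg Z_t,\qquad \frac1{Z_t}=p_t-iq_t,$$
with $p_t,q_t$ real. Thus $p_t^2+q_t^2=|Z_t|^{-2}$. From (1) and Itô's formula,
$$d\log Y=-a(p^2+q^2)\,dt,\qquad d\log|Z'|=-a(p^2-q^2)\,dt, \tag{2}$$
$$d\log|Z|=(a-\tfrac12)(p^2-q^2)\,dt+p\,dB .$$
Put $\beta=4a-1$, and note that $\beta=4a(2-d)=b+2-d$. Subtracting gives $d\log S=-\frac12(\beta p^2+q^2)\,dt-p\,dB$. Hence, for real $u$,
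$$\frac{d(S^u)}{S^u}=-\frac u2\big[(\beta-u)p^2+q^2\big]\,dt-u\,p\,dB. \tag{3}$$
We use (3) with $u=\beta$ and with $u=b$. To localize, let $\sigma_k=k\wedge\inf\{t:|Z_t|\le1/k\}$. Then $\sigma_k<T_z$ and $\sigma_k\uparrow T_z$. By (2), the quantities $1/Y$ and $|Z'|$ are bounded on $[0,\sigma_k]$ by a deterministic constant.

Before $T_z$ we have $M=(|Z'|/Y)^{2-d}S^\beta$. By (2), the first factor has logarithmic derivative $2a(2-d)q^2=\beta q^2/2$. This cancels the drift in (3) for $u=\beta$, so $M$ is a local martingale on $[0,T_z)$. Since $M_t\le\liminf_k M_{t\wedge\sigma_k}$, Fatou's lemma gives $\mathbf EM_t(z)\le G(z)$. In particular, $0\le\phi\le1$ and $\Psi_t(D)$ is integrable.

**Lemma 1.** *Let $L_t=S_t^{\,b}\,Y_t^{-2\alpha}$. Then*
$$\mathbf E\int_0^{T_z}\frac{L_t}{|Z_t|^2}\,dt\le C(\operatorname{Im}z)^{-2\alpha}.$$

*Proof.* By (2) and (3), the drift of $L$ is
$$L\Big(-\frac b2\big[(2-d)p^2+q^2\big]+2a\alpha(p^2+q^2)\Big)\le-\lambda\,\frac{L}{|Z|^2},$$
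where
$$\lambda=\frac{b(2-d)}2-2a\alpha=2a\big((2-d)^3-\alpha\big)>0 .$$
Since $L\ge0$, stopping at $\sigma_k$ gives $\lambda\,\mathbf E\int_0^{\sigma_k}L_t|Z_t|^{-2}dt\le L_0\le(\operatorname{Im}z)^{-2\alpha}$. Let $k\to\infty$. ∎

Write $G_1(z)=G(z)\phi(z)=G(z)-\mathbf EM_1(z)$, so that $0\le G_1\le G$.

**Lemma 2.** *The function $G_1$ is integrable on $\mathbb H$, and*
$$e^{|z|}\,G_1(z)^2\le C\,(\sin\arg z)^b\,|z|^{-2-2\alpha},\qquad z\in\mathbb H. \tag{4}$$

*Proof.* On $\{|z|\le2\}$ both assertions follow from $G_1\le G$ and $d>1$.

Let $|z|\ge2$ and $\tau=1\wedge\inf\{t:|Z_t|\le|z|/2\}$. On $[0,\tau]$ we have $|Z|\ge1$. Therefore $G(Z)\le1$ and, by (2), $|Z'|\le e^a$. So $M_{t\wedge\tau}$ is a martingale bounded by $e^a$, and
$$G(z)=\mathbf EM_\tau\le\mathbf EM_1+e^a\,\mathbf P(\tau<1).$$
If $\tau<1$, then (1) gives $|z|/2\le|Z_\tau-z|\le a+|B_\tau|$. Hence
$$G_1(z)\le e^a\,\mathbf P\Big(\max_{t\le1}|B_t|\ge\frac{|z|}2-a\Big)\le Ce^{-2|z|}.$$
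This proves integrability. It also gives $e^{|z|}G_1^2\le e^{|z|}G\,G_1\le C(\sin\arg z)^be^{-|z|}$ for $|z|\ge 2$, which implies (4). ∎

## 3. One time step

Fix $D\in\mathcal D$ and write $\Psi_t=\Psi_t(D)$. For $s\le t$ let
$$J(s,t)=\mathbf E[\Psi_s-\Psi_t\mid\mathcal F_s].$$
By scaling, $\mathbf EM_h(w)=G(w)(1-\phi(w/\sqrt h))$. By the Markov property, $M_{t+h}(z)=|Z_t'(z)|^{2-d}\tilde M_h(Z_t(z))$ for $z\in H_t$, where $\tilde M$ is built from $\tilde Z$. Fubini's theorem therefore gives
$$J(t,t+h)=\int_{D\cap H_t}|Z_t'|^{2-d}\,G(Z_t)\,\phi(Z_t/\sqrt h)\,dA\ \ge0. \tag{5}$$
So $\Psi$ is a supermartingale. The substitution $w=Z_t(z)$ in (5) shows that
$$\Theta_{t,n}(D)=\sum_{1\le j\le t2^n}J\big((j-1)2^{-n},\,j2^{-n}\big). \tag{6}$$

We will bound the square of (5) in terms of
$$W_t(D)=\int_{D\cap H_t}\frac{L_t(z)}{|Z_t(z)|^2}\,dA(z).$$

**Lemma 3.** *For every $D\in\mathcal D$,*
$$\int_0^\infty\mathbf EW_t(D)\,dt\le C\qquad\text{and}\qquad\sup_{t\ge0}\mathbf EW_t(D)\le C .$$

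*Proof.* The first bound is Lemma 1 integrated over $D$.

By scaling, $W_t(D)$ has the law of $r^{2\alpha}W_{r^2t}(rD)$. For $1\le r\le2$ we have $rD\subset D_{2m}$. Hence $\mathbf EW_t(D)\le4\,\mathbf EW_s(D_{2m})$ for every $s\in[t,4t]$. Averaging over $s$ and using the first bound,
$$\mathbf EW_t(D)\le\frac4{3t}\int_0^\infty\mathbf EW_s(D_{2m})\,ds\le\frac Ct .$$
This suffices for $t\ge1/(4am^2)$. For smaller $t$, note that $\partial_tY_t^2=-2aS_t^2\ge-2a$. Thus $|Z_t|^2\ge Y_t^2\ge1/(2m^2)$ on $D\cap H_t$, and $W_t(D)\le C$. ∎

The next proposition is the key estimate.

**Proposition 4.** *For all $t\ge0$ and $h>0$,*
$$J(t,t+h)^2\le C\,h^{1+\alpha}\,W_t(D).$$
*Consequently $\mathbf E[J(t,t+h)^2]\le Ch^{1+\alpha}$.*

*Proof.* Let $\xi=Z_t/\sqrt h$, a conformal map of $H_t$ onto $\mathbb H$. Since $G$ is homogeneous of degree $d-2$, formula (5) reads
$$J(t,t+h)=\int_{D\cap H_t}|\xi'|^{2-d}\,G_1(\xi)\,dA .$$
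By Cauchy–Schwarz,
$$J(t,t+h)^2\le\int_{D\cap H_t}|\xi'|^{2(2-d)}e^{-|\xi|}\,dA\ \cdot\int_{D\cap H_t}e^{|\xi|}\,G_1(\xi)^2\,dA .$$
Because $0<2-d<1$, we have $|\xi'|^{2(2-d)}\le1+|\xi'|^2$. The map $\xi$ is injective with Jacobian $|\xi'|^2$, so the first factor is at most
$$\operatorname{Area}(D)+\int_{\mathbb H}e^{-|w|}\,dA(w)=\operatorname{Area}(D)+\pi .$$
By (4) and $Y_t\le|Z_t|$, the second factor is at most
$$Ch^{1+\alpha}\int_{D\cap H_t}S_t^{\,b}\,|Z_t|^{-2-2\alpha}\,dA\le Ch^{1+\alpha}\,W_t(D).$$
The bound on the expectation follows from Lemma 3. ∎

## 4. Summing the steps

This section does not involve SLE. For $n\in\mathbb Z$, let $\mathcal P_n$ be the set of intervals $[j2^{-n},(j+1)2^{-n}]$ with $j\ge0$. For $I=[s,t]$ we write $J(I)=J(s,t)$.

**Proposition 5.** *Let $\Psi$ be a supermartingale and let $J(s,t)=\mathbf E[\Psi_s-\Psi_t\mid\mathcal F_s]$. Suppose that, for some $K<\infty$ and $\alpha>0$,*
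$$\|J(s,t)\|\le K(t-s)^{(1+\alpha)/2},\qquad0\le s\le t. \tag{7}$$
*Put $A^n_t=\sum_{I\in\mathcal P_n,\ I\subset[0,t]}J(I)$. Then:*

1. *For $0\le s<t$ in $2^{-n}\mathbb Z$, we have $\|A^n_t-A^n_s\|\le C_\alpha K(t-s)^{(1+\alpha)/2}$.*
2. *There is an adapted, continuous, nondecreasing process $A$ with $A_0=0$ such that $\sup_{t\le N}|A^n_t-A_t|\to0$ almost surely and in $L^2$, for every $N$.*
3. *$\Psi+A$ is a martingale.*

*Proof.* Let $\Delta^n=A^{n+1}-A^n$. If $[s,t]\in\mathcal P_n$ has midpoint $u$, the tower property gives
$$\Delta^n_t-\Delta^n_s=J(s,u)+J(u,t)-J(s,t)=J(u,t)-\mathbf E[J(u,t)\mid\mathcal F_s].$$
So $\Delta^n$, restricted to the grid $2^{-n}\mathbb Z_{\ge0}$, is a martingale. Each of its steps has second moment at most $K^22^{-n(1+\alpha)}$. By orthogonality of the steps,
$$\|\Delta^n_t-\Delta^n_s\|\le K(t-s)^{1/2}\,2^{-n\alpha/2},\qquad0\le s<t\text{ in }2^{-n}\mathbb Z. \tag{8}$$

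*Part 1.* If $[s,t]\in\mathcal P_k$ with $k\le n$, then (7) and (8) give
$$\|A^n_t-A^n_s\|\le\|J(s,t)\|+\sum_{l=k}^{n-1}K2^{-k/2}2^{-l\alpha/2}\le C_\alpha K\,2^{-k(1+\alpha)/2}.$$
A general interval $[s,t]$ with endpoints in $2^{-n}\mathbb Z$ is the union of its maximal dyadic subintervals. Their lengths lie between $2^{-n}$ and $t-s$, and there are at most two of each length. The triangle inequality and a geometric sum prove Part 1.

*Part 2.* Let $N\ge1$ be an integer and let $n\ge0$. Let $\mu_n$ be the largest $J(I)$ with $I\in\mathcal P_n$ and $I\subset[0,N]$. Bounding $\mu_n^2$ by the sum of the squares gives
$$\|\mu_n\|\le KN^{1/2}2^{-n\alpha/2}.$$
In particular, $\mu_n\to0$ almost surely.

For $t\le N$, the value $\Delta^n_t$ differs by at most $\mu_{n+1}$ from the value of $\Delta^n$ at the last point of $2^{-n}\mathbb Z$ in $[0,t]$. Doob's inequality on the grid and (8) therefore give
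$$\Big\|\sup_{t\le N}|\Delta^n_t|\Big\|\le2\|\Delta^n_N\|+\|\mu_{n+1}\|\le3KN^{1/2}2^{-n\alpha/2}.$$
This is summable in $n$. So $A^n$ converges uniformly on $[0,N]$, almost surely and in $L^2$. The limit $A$ is adapted and nondecreasing, and $A_0=0$. It is continuous because, on $[0,N]$, $A^n$ is a step function with jumps at most $\mu_n$.

*Part 3.* Let $s<t$, and let $s_n,t_n$ be $s,t$ rounded up to $2^{-n}\mathbb Z$. By telescoping,
$$\mathbf E[A^n_{t_n}-A^n_{s_n}\mid\mathcal F_s]=\mathbf E[\Psi_{s_n}-\Psi_{t_n}\mid\mathcal F_s]=J(s,t)-J(s,s_n)+\mathbf E[J(t,t_n)\mid\mathcal F_s].$$
By Part 2 and dominated convergence, the left side tends to $\mathbf E[A_t-A_s\mid\mathcal F_s]$ in $L^2$. By (7), the right side tends to $J(s,t)$. Hence $\mathbf E[A_t-A_s\mid\mathcal F_s]=\mathbf E[\Psi_s-\Psi_t\mid\mathcal F_s]$. ∎

## 5. Proof of the theorem

**Parts (a) and (b).** Proposition 4 verifies (7), and (6) says that $A^n_t=\Theta_{t,n}(D)$. Proposition 5 therefore gives (a), and the existence and convergence in (b), with $\Theta_t(D)=A_t$.

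The difference of two processes as in (b) is a continuous martingale of finite variation that starts at $0$, so it vanishes. This proves uniqueness. By Fatou's lemma, the bound in (a) passes to $\Theta_t(D)$ for all $s<t$. Kolmogorov's criterion then gives the Hölder continuity.

This completes the proof of [LS, Theorem 3.1] for every $\kappa<8$.

**Part (c).** By (b), $\mathbf E\Theta_t(D)=\int_DG\,dA-\mathbf E\Psi_t$. So we must show that $\mathbf E\Psi_t\to0$.

Let $t\ge\sup_{z\in D}|z|^2$ and $z\in D\cap H_t$. Apply (1) from the last time $s\le t$ at which $|Z_s(z)|\le\sqrt t$. This gives
$$|Z_t(z)|\le R_t:=(1+a)\sqrt t+2\max_{s\le t}|B_s| .$$
The integral $\int_{D\cap H_t}|Z_t'|^2\,dA$ is the area of $Z_t(D\cap H_t)$, so it is at most $\pi R_t^2$. On $H_t$ we also have
$$M_t=|Z_t'|^{2-d}|Z_t|^{d-1}\,\frac{S_t^{\,b}}{|Z_t|}\le\big(|Z_t'|^2+|Z_t|^2\big)^{1/2}\,\frac{S_t^{\,b}}{|Z_t|}.$$
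Finally, $S_t^{2b}\le m^{2\alpha}L_t$ on $D\cap H_t$, because $Y_t\le m$ there. Cauchy–Schwarz with respect to $\mathbf P\otimes dA$ yields
$$(\mathbf E\Psi_t)^2\le C\,\mathbf E[R_t^2]\;\mathbf EW_t(D)\le C\,t\;\mathbf EW_t(D).$$
By Lemma 3, $(\mathbf E\Psi_t)^2/t$ is integrable at infinity. Since $\mathbf E\Psi_t$ is nonincreasing, it tends to $0$.

**Part (d).** For $m'\ge m$, the process $\Theta_{t,n}(D_{m'})-\Theta_{t,n}(D_m)$ is nonnegative and nondecreasing in $t$. So is its limit $\Theta_t(D_{m'})-\Theta_t(D_m)$.

By (b) and (5), $\mathbf E\Theta_t(D_m)=\int_{D_m}G(z)\phi(z/\sqrt t)\,dA(z)$. Monotone convergence and a change of scale give
$$\mathbf E\Theta_t=c\,t^{d/2},\qquad c=\int_{\mathbb H}G_1\,dA .$$
The constant $c$ is finite by Lemma 2 and positive by (c). Finally, almost surely, for every $N$,
$$\sup_{t\le N}\big(\Theta_t-\Theta_t(D_m)\big)=\Theta_N-\Theta_N(D_m)\longrightarrow0 .$$
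So $\Theta$ is a locally uniform limit of continuous processes, and is continuous. ∎
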